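# A short proof of the normal form for the critical set of nonlinear periodic Sturm–Liouville operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be the critical set of $F(u)=-u''+f(u)$ on $H^p(\mathbb S^1)$, $p\ge1$. For generic $f$ with surjective derivative, Burghelea, Saldanha and Tomei proved that a global change of variables turns $\mathcal C$ into the product of a Hilbert space with the union of a plane and countably many cones in $\mathbb R^3$. We give a self-contained proof of their theorem which does not use the classification theory of Hilbert manifolds. The argument also yields a stronger fact: whenever $f'$ is surjective, the nonlinear monodromy map is, on its set of regular points, a projection up to diffeomorphism.

**MSC-class:** 34B15; 34B24; 46T05.

## 1. Introduction

The global study of a nonlinear operator usually starts with its *critical set*, where the derivative fails to be invertible. This paper concerns the operator

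$$F:H^p(\mathbb S^1)\to H^{p-2}(\mathbb S^1),\qquad F(u)=-u''+f(u),$$

where $\mathbb S^1=\mathbb R/2\pi\mathbb Z$, $p\ge1$ and $f:\mathbb R\to\mathbb R$ is smooth. Its derivative is Fredholm of index zero. Hence its critical set $\mathcal C$ consists of those $u$ for which $v''=f'(u)v$ has a nonzero $2\pi$-periodic solution.

This line of research goes back to Ambrosetti and Prodi [1] and to Berger and Podolak [2]. For Dirichlet conditions on an interval and generic $f$, the critical set can be straightened into parallel hyperplanes ([6], [8]). With periodic conditions, double eigenvalues produce conical singularities.

We adopt the hypotheses of [10]. A smooth function is *nowhere flat* if, for some $r$, its derivatives of orders $1,\dots,r$ have no common zero. The nonlinearity $f$ is *admissible* if $f'$ is surjective and nowhere flat, and $(f''(x),f'''(x))\ne(0,0)$ whenever $f'(x)=-n^2$, $n\in\mathbb Z$. It is *good* if, in addition, $f''(x)\neq0$ at all such points. Write $\mathbb H$ for the separable infinite dimensional real Hilbert space, $\mathcal C^*$ for the set of non-isolated points of $\mathcal C$, and

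$$\bowtie_n=\{(x,y,z):x^2+y^2=\tan^2z,\ |z-2\pi n|<\pi/2\},\qquad \Sigma=\{z=0\}\cup\bigcup_{n>0}\bowtie_n .$$

**Theorem 1** (Burghelea, Saldanha and Tomei [10]). *For admissible $f$, the pairs $(H^p(\mathbb S^1),\mathcal C^*)$ and $(\mathbb R^3,\Sigma)\times\mathbb H$ are diffeomorphic. For good $f$, one has $\mathcal C^*=\mathcal C$.*

As in [10], we describe $\mathcal C$ through the monodromy $\mu_f(u)$ of the equation $v''=f'(u)v$. In the coordinates of Section 2 it takes values in $B=(0,\infty)^2\times\mathbb R$. Theorem 1 will follow quickly from the next result.

**Theorem 2.** *Let $f$ be smooth with $f'$ surjective. There is a diffeomorphism*

$$\Psi:B\times\mathbb H\to\{u\in H^p(\mathbb S^1):f''\circ u\not\equiv0\}$$

*such that $\mu_f(\Psi(b,w))=b$.*

For $f(x)=x^2/2$, an explicit $\Psi$ is given in [9]. The argument in [10], the only earlier proof of Theorem 1 known to us, does without $\Psi$ for general $f$. It first proves that the levels of $\mu_f$ are contractible, using [9], a theorem of [8] on changing function spaces, analytic families and a discontinuous right inverse of $f'$. It then builds a diffeomorphism piece by piece around the cones, using the classification of Hilbert manifolds with boundary ([7], [8]), Cerf's lemma and Michael's selection theorem.

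None of these ingredients is needed here. Our main tools are the implicit function theorem and Gronwall's inequality, and there are two steps. First, rapid switching among three functions produces compact families with prescribed monodromy. Second, a homotopy which preserves $\mu_f$ is imitated, in a weaker norm, by two flows which preserve $\mu_f$. Bounded sets are precompact in the weaker norm, so the two steps together move an exhausting sequence of sets into a single product chart. The cones enter only through a computation in $\mathbb R^3$.

Several ideas are borrowed. The monodromy approach, the use of a weaker norm and the plan of approximating and then correcting come from [8]–[10]. The phase function is classical [4], and our use of it is a variant of the Kepler transform of [9]. Rapid switching is the chattering of control theory [12]; related averaging arguments were applied to level sets of Nemytskii functionals in [14]. Storing a point in spare coordinates is a form of Klee's trick [13]. The exhaustion follows the pattern of Brown's monotone union theorem [5], and diffeomorphisms which locally differ from the identity by maps of finite rank are central in [11]. The deletion of points is due to Bessaga [3].

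Sections 2 and 3 collect the elementary properties of the linear and nonlinear monodromy maps. The first step is carried out in Section 4. Section 5 contains the second step and the proof of Theorem 2. Theorem 1 is deduced in Section 6.

## 2. The linear monodromy $\mu$

Set $X=H^p(\mathbb S^1)$, $Y=H^{3/4}(\mathbb S^1)$ and $C^k=C^k([0,2\pi])$. The Hilbert space $Y$ is an algebra with continuous multiplication, the inclusions $C^1(\mathbb S^1)\subset Y\subset C^0$ are continuous, and the inclusion $X\subset Y$ is compact with dense image.

For $q\in C^0$, let $v=v_1+iv_2$ solve $v''=qv$, $v(0)=1$, $v'(0)=i$. Its Wronskian $\operatorname{Im}(\bar vv')$ equals $1$. Thus $v=re^{i\theta}$, with $r>0$, $\theta(0)=0$ and $\theta'=r^{-2}$. Differentiating,

$$v'=(r'+i/r)e^{i\theta},\qquad q=r''/r-r^{-4}.\tag{1}$$

The angular velocity $\omega_q=\theta'$ belongs to the convex set

$$\Omega=\{\omega\in C^2:\ \omega>0,\ \omega(0)=1,\ \omega'(0)=0\}.$$

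Define the affine map $\Lambda:\Omega\to B$ and the *monodromy* $\mu:C^0\to B$ by

$$\Lambda(\omega)=\Big(\int_0^{2\pi}\omega,\ \omega(2\pi),\ \omega'(2\pi)\Big),\qquad \mu(q)=\Lambda(\omega_q).$$

A point of $B$ thus records the values of $\theta,r,r'$ at $2\pi$. By (1), the Floquet matrix

$$M(q)=\begin{pmatrix}v_1&v_2\\v_1'&v_2'\end{pmatrix}(2\pi)\in SL(2,\mathbb R)$$

is a smooth function of $\mu(q)$.

**Lemma 2.1.**

(a) *The map $q\mapsto\omega_q$ is a diffeomorphism $C^0\to\Omega$, and $\Lambda$ has a smooth right inverse $s:B\to\Omega$.*

(b) *There is a smooth map $\hat\mu:C^0\to B$ such that $\mu(q)=\hat\mu(Q)$, where $Q(t)=\int_0^tq$.*

(c) *If $q,m\in C^0$ and $m\not\equiv0$, the map $X\to\mathbb R^3$, $w\mapsto D\mu(q)(mw)$, has a linear right inverse $R(q,m):\mathbb R^3\to X$ depending smoothly on $(q,m)$.*

**Proof:** (a) The inverse is given by (1) with $r=\omega^{-1/2}$. Next, $\Lambda$ is onto: take a positive function with the required endpoint data and very small integral, and add a bump to adjust the integral. Since $\Lambda$ is affine and $\Omega$ is open in an affine space, $\Lambda$ has affine local right inverses. By convexity, a partition of unity on $B$ combines them into $s$.

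(b) We use the quasi-derivative $w=v'-Qv$, as in [16]. For any $Q\in C^0$, solve

$$v'=Qv+w,\qquad w'=-Q^2v-Qw,\qquad v(0)=1,\quad w(0)=i.$$

The solution $v\in C^1$ depends smoothly on $Q$, and it never vanishes because $\operatorname{Im}(\bar vw)=1$. Define $\hat\mu(Q)$ by applying the formula for $\Lambda$ to $|v|^{-2}$. If $Q(t)=\int_0^tq$, then $v''=qv$ and $v'(0)=i$, so $\hat\mu(Q)=\mu(q)$.

(c) Variation of constants gives the classical formula (compare [15])

$$DM(q)(mw)=M(q)\int_0^{2\pi}mw\begin{pmatrix}-v_1v_2&-v_2^2\\v_1^2&v_1v_2\end{pmatrix}dt.$$

As $\theta$ is strictly increasing, no nonzero quadratic form in $v_1,v_2$ vanishes on an interval. So $mv_1^2$, $mv_1v_2$, $mv_2^2$ are linearly independent, and the expression above has rank $3$ as a function of $w\in X$. Since $M$ factors through $\mu$, the map $A:w\mapsto D\mu(q)(mw)$ is onto. Take $R=A^*(AA^*)^{-1}$. ∎

The equation $v''=qv$ has a nonzero periodic solution exactly when $\operatorname{tr}M(q)=2$. The coordinates $x=(r-1/r)/2$, $y=r'/2$ and $\theta$ identify $B$ with $\mathbb R^2\times(0,\infty)$. By (1), the trace condition reads $\mu(q)\in T$, where

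$$T=\big\{(x,y,\theta):\ \theta>0,\ \sqrt{1+x^2}\,\cos\theta+y\sin\theta=1\big\}.$$

The shape of $T$ was determined in [9]. Here is a direct verification.

**Lemma 2.2.** *The pairs $(B,T)$ and $(\mathbb R^3,\Sigma)$ are diffeomorphic.*

**Proof:** The set $T$ misses the plane $\theta=\pi$. Its part $T_0$ below that plane is the graph

$$y=g(x,\theta)=\frac{1-\sqrt{1+x^2}\cos\theta}{\sin\theta},\qquad \partial_\theta g=\frac{\sqrt{1+x^2}-\cos\theta}{\sin^2\theta}>0,$$

and $g\to+\infty$ as $\theta\to\pi$. Choose a smooth nondecreasing function $\nu$ on $(0,\infty)$ with $\nu(0+)=-\infty$ and $\nu=0$ on $[1,\infty)$. For each $x$, the function $g(x,\cdot)+\nu$ is a diffeomorphism $(0,\pi)\to\mathbb R$. Hence the shear $y\mapsto y+\nu(\theta)$ fixes $T\smallsetminus T_0$ and turns $T_0$ into a smooth graph $\theta=\Theta(x,y)\in(0,\pi)$ over all of $\mathbb R^2$.

Now replace $\theta$ by $z=\theta+z_0(x,y)$, where $z_0=-\arctan\big(y/\sqrt{1+x^2}\big)$. The equation of $T\smallsetminus T_0$ becomes $\sqrt{1+x^2+y^2}\,\cos z=1$, whose solution set in $\mathbb R^3$ is $\bigcup_{n\in\mathbb Z}\bowtie_n$. Since $|z_0|<\pi/2$, the condition $\theta>\pi$ selects exactly the cones with $n>0$. These lie in $z>3\pi/2$.

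The ambient space is now $\{z>z_0\}$, and $T_0$ is the graph of $z_1=\Theta+z_0$, with $z_0<z_1<3\pi/2$. To finish, apply on each vertical line an increasing diffeomorphism $(z_0,\infty)\to\mathbb R$ which sends $z_1$ to $0$ and is the identity on $[3\pi/2,\infty)$. Smooth families of such maps exist locally in $(x,y)$. The requirements are convex, so a partition of unity gives a global family. ∎

## 3. The nonlinear monodromy $\mu_f$

From now on $f$ is smooth and $f'$ is surjective. Define the smooth map

$$\mu_f:Y\to B,\qquad \mu_f(u)=\mu(f'\circ u),$$

so that $\mathcal C=X\cap\mu_f^{-1}(T)$. Topological terms refer to $Y$ unless stated otherwise, but for open $O\subset Y$ the set $O\cap X$ always carries the smooth structure of $X$.

We have $D\mu_f(u)w=D\mu(f'\circ u)\big((f''\circ u)w\big)$. By Lemma 2.1(c), the set of regular points of $\mu_f$ is

$$W=\{u\in Y:f''\circ u\not\equiv0\}.$$

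For $u\in W$ put

$$S_u=R(f'\circ u,f''\circ u)\,D\mu_f(u):Y\to X.$$

This operator depends smoothly on $u\in W$, and $\mathrm{id}-S_u$ is a projection of $Y$ onto $\ker D\mu_f(u)$. Because $S_u$ takes values in $X$, the usual submersion charts respect both spaces.

**Lemma 3.1.** *Each point of $\mu_f(W)$ lies in an open ball $B'\subset B$ for which there is an open set $U\subset W$ with the following properties.*

(a) *There is a diffeomorphism $\kappa=(\mu_f,\pi_0):U\to B'\times\mathcal O$, where $\mathcal O$ is an open ball in a closed subspace of $Y$.*

(b) *There is a diffeomorphism $U\cap X\to B'\times\mathbb H$ whose first component is $\mu_f$.*

We call such a set $U$ a *box* over $B'$.

**Proof:** Take $u_0\in W$ over the given point. Set $Y_0=\ker D\mu_f(u_0)$, $X_0=X\cap Y_0$ and $\pi_0=\mathrm{id}-S_{u_0}$. The map $\kappa=(\mu_f,\pi_0):Y\to B\times Y_0$ is a local diffeomorphism at $u_0$. Since $X_0=\pi_0(X)$ is dense in $Y_0$, we obtain (a) with a ball $\mathcal O$ of center $w_0\in X_0$ and radius $\epsilon$.

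Now $\kappa^{-1}(b,w)=w+S_{u_0}\kappa^{-1}(b,w)$, and the last term is smooth as a map into $X$. So $\kappa$ restricts to a diffeomorphism $U\cap X\to B'\times(\mathcal O\cap X_0)$. Finally,

$$z\mapsto w_0+\epsilon z\,(1+\|z\|_Y^2)^{-1/2}$$

is a diffeomorphism from $X_0\cong\mathbb H$ onto $\mathcal O\cap X_0$. ∎

The remaining admissibility conditions are used only to control the complement of $W$.

**Lemma 3.2.** *Let $f$ be admissible. Then $Z=Y\smallsetminus W$ is the set of constants $c$ with $f''(c)=0$, and its bounded subsets are finite. Each $c\in Z$ has a neighborhood in $Y$ disjoint from $\mathcal C\smallsetminus\{c\}$. If $f$ is good, then $Z\cap\mathcal C=\emptyset$.*

**Proof:** The zeros of $f''$ have finite order and are therefore isolated, which gives the first assertion. A constant $c$ is critical exactly when $f'(c)=-n^2$ for an integer $n\ge0$, which gives the last. Since $\mu_f^{-1}(T)$ is closed, it remains to consider $c\in Z\cap\mathcal C$.

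In this case $f'''(c)\ne0$, so $c$ is a strict local extremum of $f'$. For $u\ne c$ near $c$, the function $m=f'\circ u+n^2$ does not change sign, $m\not\equiv0$ and $|m|<1$. Consider on $H^1(\mathbb S^1)$ the quadratic form

$$E(v)=\int_0^{2\pi}\big((v')^2-n^2v^2+mv^2\big)\,dt.$$

A nonzero trigonometric polynomial cannot vanish on an interval. So if $m\ge0$, the form is positive definite on the Fourier modes of frequency $\ge n$ and negative definite on those of frequency $<n$. If $m\le0$, the same holds for frequencies $>n$ and $\le n$. Split a periodic solution of $v''=f'(u)v$ accordingly as $v=v_++v_-$. Testing the equation against $v_+-v_-$ gives $E(v_+)=E(v_-)$, whence $v=0$. ∎

## 4. Partial lifts can be extended

We use cutoff functions freely. If a compact set lies in an open subset $O$ of a Hilbert space, there is a smooth function with values in $[0,1]$ and bounded derivative, equal to $1$ near the compact set, whose closed support lies in $O$. Indeed, take $1-\prod(1-\chi_i)$ for finitely many radial bumps $\chi_i$.

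A *lift* of a map $\beta$ with values in $B$ is a smooth map $u$ with values in $W$ such that $\mu_f\circ u=\beta$.

**Proposition 4.1.** *Let $P$ be an open subset of a Hilbert space, let $\beta:P\to B$ be smooth and let $A\subset K\subset P$ be compact. Given a lift $u_0$ of $\beta$ defined near $A$, there is a lift defined near $K$ which equals $u_0$ on $A$.*

We first solve the linear problem by convexity. We then realize the resulting potential as an average of three values of $f'$, keeping a parameter $c\in\mathbb R^3$ free for a final correction.

**Proof:** Choose cutoffs $\chi,\chi_1$ supported in the domain of $u_0$, with $\chi=1$ on $A$ and $\chi_1=1$ on $\operatorname{supp}\chi$. By Lemma 2.1(a), the formula

$$\omega_{q(k)}=\chi_1(k)\,\omega_{f'\circ u_0(k)}+(1-\chi_1(k))\,s(\beta(k))$$

defines a smooth map $q:P\to C^0$. It satisfies $\mu(q(k))=\beta(k)$, and $q(k)=f'\circ u_0(k)$ on $\operatorname{supp}\chi$.

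By surjectivity of $f'$ and Sard's theorem, there are real numbers $u_1,u_2$ with

$$f''(u_1)\neq0,\qquad f''(u_2)\ne0,\qquad f'(u_1)<q(k)(t)<f'(u_2)$$

for all $k\in K$ and all $t$. Shrink $P$ so that these inequalities hold on $P$. Omitting $k$ from the notation, write $q=(1-\alpha)f'(u_1)+\alpha f'(u_2)$ and set

$$\lambda_0=\chi,\qquad\lambda_1=(1-\chi)(1-\alpha),\qquad\lambda_2=(1-\chi)\alpha .$$

These are nonnegative elements of $C^0$ with sum $1$, smooth in $k$. For $c\in\mathbb R^3$ define

$$y_i=u_i+R(q,f''(u_i))\,c\in Y,\qquad \bar q=\sum_{i=0}^2\lambda_if'(y_i),\qquad G(k,c)=\mu(\bar q).$$

Here and below, summands of index $0$ are taken to be zero for $k\notin\operatorname{supp}\chi$. At $c=0$ we have $\bar q=q$. For $i=1,2$, the formula for $R$ gives $f''(u_i)R(q,f''(u_i))=R(q,1)$. Therefore

$$\partial_c\bar q\,|_{c=0}=\chi\,f''(u_0)R(q,f''(u_0))+(1-\chi)R(q,1).$$

Since $\chi$ does not depend on $t$, it follows that

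$$G(k,0)=\beta(k),\qquad\partial_cG(k,0)=\mathrm{id}.\tag{2}$$

We now replace averaging by switching. Let $t_j=2\pi j/N$. Cut each interval $[t_j,t_{j+1})$, $0\le j<N$, into three consecutive pieces of relative lengths $\lambda_0(t_j),\lambda_1(t_j),\lambda_2(t_j)$. Let $E_i\subset\mathbb S^1$ be the union of the pieces of index $i$. Convolve its indicator function with a nonnegative smooth mollifier $\varrho_N$ supported in $[-N^{-2},N^{-2}]$, and call the result $\lambda_i^N$.

The function $\lambda_i^N$ is a sum of terms $\int_a^b\varrho_N(t-\xi)\,d\xi$ whose endpoints $a,b$ are smooth in $k$. It is therefore smooth in $k$ as an element of $C^1(\mathbb S^1)$. Also, $\lambda_0^N=0$ where $\chi=0$, and $\lambda_0^N=1$ where $\chi=1$. Hence

$$u^N(k,c)=\sum_{i=0}^2\lambda_i^Ny_i$$

is a smooth map into $Y$, and $u^N(k,0)=u_0(k)$ for $k\in A$.

Let $k\in K$ and $|c|\le1$. The functions $u^N$ and $\partial_cu^N$ are uniformly bounded. Outside a set of measure at most $6/N$, independent of $c$, we have $u^N=y_i$ on $E_i$. Moreover $\lambda_i$, $f'(y_i)$ and $\partial_cf'(y_i)$ range over compact, hence equicontinuous, families of functions of $t$. Comparison with Riemann sums gives

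$$\int_0^tf'(u^N)\to\int_0^t\bar q,\qquad\int_0^t\partial_c f'(u^N)\to\int_0^t\partial_c\bar q,$$

uniformly in $(k,c,t)$ as $N\to\infty$. Set $G_N=\mu_f\circ u^N$. By Lemma 2.1(b) and the chain rule, $G_N\to G$ and $\partial_cG_N\to\partial_cG$ uniformly on the compact set $K\times\{|c|\le1\}$.

By (2), we can choose $\epsilon\in(0,1)$ and then $N$ so that, for $k\in K$,

$$\max_{|c|\le\epsilon}\|\partial_cG_N(k,c)-\mathrm{id}\|<\tfrac12,\qquad|G_N(k,0)-\beta(k)|<\tfrac\epsilon2 .$$

These inequalities persist for $k$ near $K$. For such $k$, the map $c\mapsto c-G_N(k,c)+\beta(k)$ is a contraction of the ball $|c|\le\epsilon$ into its interior. Its fixed point $c(k)$ is smooth by the implicit function theorem, and it vanishes on $A$ by uniqueness. The required lift is $u^N(k,c(k))$. Its values are regular points of $\mu_f$ because $\partial_cG_N$ is invertible there. ∎

Taking $A=\emptyset$ and $K$ a point, we get $\mu_f(W)=B$. So every point of $B$ lies in a ball over which there is a box. Fix a box $U$ over $B'$ and set

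$$V=W\cap\mu_f^{-1}(B').$$

**Corollary 4.2.** *Let $A\subset K\subset V$ be compact, with $A\subset U$. There is a smooth map $h$ from a neighborhood of $K\times[0,1]$ to $V$ such that, for $k\in K$ and $\tau\in[0,1]$,*

$$\mu_f(h(k,\tau))=\mu_f(k),\qquad h(k,0)=k,\qquad h(k,1)\in U,$$

*and $h(k,\tau)=k$ if $k\in A$.*

**Proof:** Let $\chi$ be a cutoff supported in $U$ and equal to $1$ on an open set $O\supset A$. With $w_0$ the center of $\mathcal O$, define

$$\rho:V\to U,\qquad\rho(u)=\kappa^{-1}\big(\mu_f(u),\,w_0+\chi(u)(\pi_0u-w_0)\big).$$

This smooth map preserves $\mu_f$ and is the identity on $O$. Let $u_0(u,\tau)=u$ if $\tau<1/3$ or $u\in O$, and let $u_0(u,\tau)=\rho(u)$ if $\tau>2/3$. This is a lift of $\beta(u,\tau)=\mu_f(u)$ near $(K\times\{0,1\})\cup(A\times[0,1])$. Apply Proposition 4.1 with $P=V\times\mathbb R$ and the compact set $K\times[0,1]$. ∎

## 5. The monodromy as a trivial bundle

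We will show that all of $V\cap X$ can be moved into the box. For open $O\subset Y$, write $K\Subset O$ if $K$ is a bounded subset of $X$ whose closure $\overline K$ in $Y$ lies in $O$. The set $\overline K$ is then compact.

A *move* is a diffeomorphism $\phi$ of $X$ with $\mu_f\circ\phi=\mu_f$, such that $\phi-\mathrm{id}$ is bounded in $X$ and vanishes outside a set $\mathcal N\subset V$ which is closed in $Y$. Moves form a group. They preserve $V\cap X$ and the relation $K\Subset V$, since $\phi(K)\subset K\cup\mathcal N$.

**Lemma 5.1.** *If $A\Subset U$ and $K\Subset V$, there is a move $\phi$ which fixes $A$ pointwise and satisfies $\phi(K)\Subset U$.*

The paths of the homotopy $h$ may meet, so their velocities need not form a vector field. To tell them apart, a first flow writes a label of the starting point in some high Fourier coefficients. A second flow reads the label and follows the corresponding path. The label is almost invisible in $Y$, and velocities which are bounded in $X$ hardly alter it.

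**Proof:** We may assume $A\subset K$. Take $h$ from Corollary 4.2 for $\overline A\subset\overline K$. A dot will denote $\partial/\partial\tau$.

*Step 1: flows which preserve $\mu_f$.* Let $\eta$ be a cutoff equal to $1$ near the compact set $h(\overline K\times[0,1])$. Choose its support $\mathcal N\subset V$ so small that the map $u\mapsto S_u\in L(Y,X)$ and its derivative are bounded on $\mathcal N$. Set

$$\Pi_u=\eta(u)(\mathrm{id}-S_u),$$

extended by zero outside $\mathcal N$. Then $D\mu_f(u)\Pi_u=0$. The map $u\mapsto\Pi_u$ is smooth, bounded and Lipschitz from $Y$ to each of $L(X,X)$ and $L(Y,Y)$. A bounded smooth vector field on a Hilbert space is complete. So for any bounded smooth $e:[0,1]\times X\to X$, the time-one map of $\dot u=\Pi_ue(\tau,u)$ is a move.

For $k\in\overline K$, the path $h=h(k,\cdot)$ satisfies $\dot h=\Pi_h\dot h$. If a path $u$ satisfies $\dot u=\Pi_ue(\tau)$, then

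$$\dot u-\dot h=\Pi_u(e-\dot h)+(\Pi_u-\Pi_h)\dot h.$$

By Gronwall's inequality there is a constant $C$, depending only on $\Pi$ and $h$, such that

$$\|u(1)-h(k,1)\|_Y\le C\Big(\|u(0)-k\|_Y+\sup_\tau\|e(\tau)-\dot h(k,\tau)\|_Y\Big).\tag{3}$$

Fix $\delta>0$ so that the closed $2C\delta$-neighborhood of $h(\overline K\times\{1\})$ lies in $U$.

*Step 2: labels.* We construct bounded smooth maps $\ell:Y\to\mathbb R^m$ and $w:[0,1]\times\mathbb R^m\to X$ such that $\ell=0$ on $A$, $w(\tau,a)=0$ for $a$ near $0$, and

$$\|w(\tau,\ell(k))-\dot h(k,\tau)\|_Y<\delta\qquad(k\in\overline K,\ 0\le\tau\le1).\tag{4}$$

Cover $\overline K$ by finitely many balls with centers $k_i\in\overline K$, so small that $\|\dot h(k,\tau)-\dot h(k',\tau)\|_Y<\delta/2$ for all $\tau$ whenever $k,k'\in\overline K$ lie in the same ball. Take smooth functions $\ell_i:Y\to[0,1]$ supported in these balls, with sum $1$ on $\overline K$. Discard those whose balls meet $A$, and let $\ell=(\ell_1,\dots,\ell_m)$ list the others. Since $\dot h=0$ on $A$, the sum $\sum_{i\le m}\ell_i(k)\dot h(k_i,\tau)$ is within $\delta/2$ of $\dot h(k,\tau)$. Now put

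$$w(\tau,a)=\sum_{i\le m}\zeta(a_i)\,w_i(\tau).$$

Here $w_i(\tau)$ is a Fourier truncation of $\dot h(k_i,\tau)$ of sufficiently high fixed order. The function $\zeta:\mathbb R\to\mathbb R$ is smooth and bounded, vanishes near $0$, and is sufficiently close to the identity on $[0,1]$. This gives (4).

Labels are written by $J_n:\mathbb R^m\to X$ and read by $L_n:X\to\mathbb R^m$, where

$$J_na=n^{-7/8}\sum_{i=1}^ma_i\cos((n+i)t),\qquad(L_nu)_i=\frac{n^{7/8}}\pi\int_0^{2\pi}u(t)\cos((n+i)t)\,dt.$$

Since $3/4<7/8<p$, we have

$$L_nJ_n=\mathrm{id},\qquad\|J_n\|_{\mathbb R^m\to Y}\to0,\qquad\|L_n\|_{X\to\mathbb R^m}\to0.\tag{5}$$

*Step 3: the two flows.* Let $\phi_1$ and $\phi_2$ be the moves given by the time-one maps of

$$\dot u=\Pi_uJ_n\ell(u)\qquad\text{and}\qquad\dot u=\Pi_uw(\tau,L_nu).$$

Everything except $n$ is now fixed. The symbol $o(1)$ refers to $n\to\infty$, uniformly in $k\in K$ and $\tau\in[0,1]$. As $K$ is bounded in $X$, we have $L_nk=o(1)$. In particular, for large $n$ both vector fields vanish on $A$, so both moves fix $A$.

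Follow the first flow from $k\in K$. By (5), $\|\dot u\|_Y=o(1)$, so $\|u-k\|_Y=o(1)$. Hence $\ell(u)=\ell(k)+o(1)$, and $\eta(u)=1$ for large $n$. By (5) again,

$$\frac d{d\tau}L_nu=\ell(u)-L_nS_uJ_n\ell(u)=\ell(k)+o(1).$$

Therefore

$$\|\phi_1(k)-k\|_Y=o(1),\qquad L_n\phi_1(k)=\ell(k)+o(1).$$

Now follow the second flow from $\phi_1(k)$. Its velocity is bounded in $X$ independently of $n$, so $L_nu=\ell(k)+o(1)$ throughout. By (4),

$$\|w(\tau,L_nu)-\dot h(k,\tau)\|_Y\le\delta+o(1).$$

For large $n$, inequality (3) gives $\|\phi_2(\phi_1(k))-h(k,1)\|_Y\le2C\delta$ for all $k\in K$. Thus $\phi=\phi_2\circ\phi_1$ satisfies $\phi(K)\Subset U$. ∎

**Proposition 5.2.** *There is a diffeomorphism $\Phi:V\cap X\to U\cap X$ with $\mu_f\circ\Phi=\mu_f$.*

**Proof:** For $O=U$ and $O=V$, set $O_0=\emptyset$ and

$$O_j=\{u\in X:\ \|u\|_X<j,\ \operatorname{dist}_Y(u,Y\smallsetminus O)>1/j\}.$$

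These sets are open in $X$, increase to $O\cap X$, and satisfy $O_j\Subset O$.

We define moves $\Phi_j$ with $\Phi_j(V_j)\Subset U$, starting from $\Phi_0=\mathrm{id}$. Given $\Phi_j$, take $\phi$ from Lemma 5.1 for

$$A=\Phi_j(V_j)\cup U_j,\qquad K=\Phi_j(V_{j+1}),$$

and put $\Phi_{j+1}=\phi\circ\Phi_j$. Then $\Phi_i=\Phi_j$ on the open set $V_j$ for all $i\ge j$. So the limit $\Phi:V\cap X\to U\cap X$ is an injective local diffeomorphism which preserves $\mu_f$. It is onto: if $u\in U_j$, every move applied after $\Phi_j$ fixes $u$, so $\Phi(\Phi_j^{-1}(u))=u$. ∎

**Proof of Theorem 2:** By Proposition 5.2 and Lemma 3.1(b), the map $\mu_f:W\cap X\to B$ is a smooth locally trivial bundle with fiber $\mathbb H$. Its base is diffeomorphic to $\mathbb R^3$, so the bundle is trivial.

We recall why this standard fact holds for any fiber. Let $\psi_1,\psi_2$ be trivializations over $O_1,O_2\subset\mathbb R^3$, related on the overlap by $\psi_1(b,w)=\psi_2(b,g_b(w))$. For any smooth $\rho:O_2\to O_1\cap O_2$, the trivialization $\psi_2(b,g_{\rho(b)}(w))$ agrees with $\psi_1$ wherever $\rho(b)=b$. This glues trivializations over two overlapping rectangular blocks with the same cross-section. By subdivision, the bundle is trivial over every cube. The same device makes the trivializations over an exhausting sequence of cubes eventually agree on each bounded set. ∎

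## 6. Proof of the main theorem

It remains to put back the discrete set $Z$. We use Bessaga's construction [3], with $\|\cdot\|_Y$ as the incomplete norm on $X$.

**Lemma 6.1.** *For each $\epsilon>0$ there is a diffeomorphism $X\smallsetminus\{0\}\to X$ which is the identity where $\|u\|_Y\ge\epsilon$.*

**Proof:** Choose multiples $e_j$ of cosines of distinct frequencies with $\|e_j\|_Y=1$ and $\|e_j\|_X\ge4^j$. Let $\chi$ be smooth on $[0,\infty)$, with $\chi(0)>0$, $|\chi'|\le1/2$ and $\chi=0$ on $[\epsilon,\infty)$. Set

$$\gamma(r)=\sum_{j\ge1}4^{-j}\chi(2^jr)\,e_j .$$

The path $\gamma:[0,\infty)\to Y$ is $\frac12$-Lipschitz and $\gamma(0)\notin X$. For $r>0$ the sum is locally finite, so there $\gamma$ is smooth with values in $X$.

The desired map is $u\mapsto u+\gamma(\|u\|_Y)$. Indeed, the preimages of $v\in X$ are the points $v-\gamma(r)$ with $r=\|v-\gamma(r)\|_Y$. By the contraction principle this equation has exactly one solution $r\ge0$, and $r>0$ because $v\ne\gamma(0)$. At this solution, $r-\|v-\gamma(r)\|_Y$ has derivative at least $1/2$ with respect to $r$. So $r$ depends smoothly on $v$. ∎

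**Proof of Theorem 1:** Let $f$ be admissible. Theorem 2 and Lemma 2.2 give diffeomorphisms of pairs

$$(X\smallsetminus Z,\ \mathcal C\smallsetminus Z)\ \cong\ (B,T)\times\mathbb H\ \cong\ (\mathbb R^3,\Sigma)\times\mathbb H .$$

In particular, $\mathcal C\smallsetminus Z$ has no isolated points. By Lemma 3.2, every point of $\mathcal C\cap Z$ is isolated in $\mathcal C$, and there are no such points if $f$ is good. Hence $\mathcal C^*=\mathcal C\smallsetminus Z$, and $\mathcal C^*=\mathcal C$ for good $f$.

Again by Lemma 3.2, the points of $Z$ are the centers of a locally finite family of disjoint closed balls of $Y$, none of which meets $\mathcal C^*$. Apply a translate of Lemma 6.1 in each ball. The result is a diffeomorphism $X\smallsetminus Z\to X$ which fixes $\mathcal C^*$ pointwise. Therefore $(X,\mathcal C^*)\cong(\mathbb R^3,\Sigma)\times\mathbb H$. ∎

## References

[1] Ambrosetti, A. and Prodi, G., *On the inversion of some differentiable mappings with singularities between Banach spaces*, Ann. Mat. Pura Appl. 93, 231–246, 1972.

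[2] Berger, M. and Podolak, E., *On the solutions of a nonlinear Dirichlet problem*, Indiana Univ. Math. J. 24, 837–846, 1975.

[3] Bessaga, C., *Every infinite-dimensional Hilbert space is diffeomorphic with its unit sphere*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. 14, 27–31, 1966.

[4] Borůvka, O., *Linear Differential Transformations of the Second Order*, English Universities Press, London, 1971.

[5] Brown, M., *The monotone union of open $n$-cells is an open $n$-cell*, Proc. Amer. Math. Soc. 12, 812–814, 1961.

[6] Bueno, H. and Tomei, C., *Critical sets of nonlinear Sturm-Liouville operators of Ambrosetti-Prodi type*, Nonlinearity 15, 1073–1077, 2002.

[7] Burghelea, D. and Kuiper, N., *Hilbert manifolds*, Ann. of Math. 90, 379–417, 1969.

[8] Burghelea, D., Saldanha, N. and Tomei, C., *Results on infinite dimensional topology and applications to the structure of the critical set of nonlinear Sturm-Liouville operators*, J. Differential Equations 188, 569–590, 2003.

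[9] Burghelea, D., Saldanha, N. and Tomei, C., *The topology of the monodromy map of the second order ODE*, J. Differential Equations 227, 581–597, 2006.

[10] Burghelea, D., Saldanha, N. and Tomei, C., *The geometry of the critical set of nonlinear periodic Sturm-Liouville operators*, arXiv:0707.1256, 2007.

[11] Eells, J. and Elworthy, K. D., *Open embeddings of certain Banach manifolds*, Ann. of Math. 91, 465–485, 1970.

[12] Gamkrelidze, R. V., *Principles of Optimal Control Theory*, Plenum Press, New York, 1978.

[13] Klee, V., *Some topological properties of convex sets*, Trans. Amer. Math. Soc. 78, 30–45, 1955.

[14] Malta, I., Saldanha, N. and Tomei, C., *Regular level sets of averages of Nemytskiĭ operators are contractible*, J. Funct. Anal. 143, 461–469, 1997.

[15] Pöschel, J. and Trubowitz, E., *Inverse Spectral Theory*, Academic Press, Boston, 1987.

[16] Savchuk, A. M. and Shkalikov, A. A., *Sturm-Liouville operators with singular potentials*, Math. Notes 66, 741–753, 1999.
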